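\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ot}{\overline{\vartheta}}
\newcommand{\oD}{\overline{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{A transfer principle for discretely observed compound Poisson and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

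\begin{abstract}
We compare the observation of a compound Poisson process on a grid of step $\Delta$ with the observation of its jumps. We show that any bounded estimator or test based on the jumps over $[0,T]$ can be converted into one based on the discrete data over $[0,\kappa T]$. Up to a term exponentially small in $T$, quadratic risks do not increase, while $L_p$ risks and the two error probabilities of a test are at most doubled. The L\'evy density is assumed bounded, and bounded from below on the set where the jumps are used. If $\Delta\to0$, however slowly, every $\kappa>1$ works and no smoothness is needed. For a fixed $\Delta$ and a totally bounded model we find the optimal $\kappa$: it is the worst loss of efficiency among linear functionals. For arbitrary jump laws a horizon of order $T+\Delta T^2$ is sufficient, and it can be necessary. For L\'evy processes of index $\beta\leq2$ with a L\'evy density of smoothness $s$, the principle holds when $\Delta$ is polynomially smaller than $T^{-\beta/(2s)}$ and fails when it is polynomially larger. The conversion integrates the given procedure against a random signed measure. In general no Markov kernel can replace it.
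\end{abstract}
\noindent\textbf{AMS subject classifications:} 62B15, 62G07, 62M99, 60G51.\\
\noindent\textbf{Keywords:} Compound Poisson process, Decompounding, L\'evy process, Comparison of experiments, Minimax risk.

\section{Introduction}

\subsection{Statistical setting}

Consider a compound Poisson process in $\R^d$,
$$X_t=\sum_{i=1}^{R_t}\xi_i,\qquad t\geq0,$$
where the Poisson process $R$ has intensity $\vartheta$ and the jumps $\xi_i$ are nonzero with law $f$. The unknown is the L\'evy measure $\nu=\vartheta f$. The data are
\begin{equation}\label{eq data}
\big(X_\Delta,X_{2\Delta},\ldots,X_{\lfloor H/\Delta\rfloor\Delta}\big).
\end{equation}
We call $H$ the horizon and write $Y_1,Y_2,\ldots$ for the increments. An increment may contain several jumps. Recovering $\nu$ from \eqref{eq data} is the decompounding problem of Buchmann and Gr\"ubel \cite{BG}.

The natural benchmark is the continuous observation of $X$. Fix a Borel set $\D\subset\R^d\setminus\{0\}$ and let $\Pi_T$ be the collection of the jump sizes that fall in $\D$ during $[0,T]$. It is a Poisson point process of intensity $T\nu$ on $\D$, so all the methods designed for independent samples apply to it.

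Duval \cite{Duval} asked whether the rates available from $\Pi_T$ can be reached from \eqref{eq data} with $H=T$ when $\Delta$ vanishes slowly. For the $L_p$ loss over Besov balls she obtained, up to logarithms, the rate $\max\{T^{-\alpha},\Delta^{K+1}\}$. Here $T^{-\alpha}$ is the minimax rate for direct observations and $K$ is the order at which an inversion series is cut. Later works \cite{Coca2,DK} reach the direct rate for some losses and classes as soon as $\Delta$ is bounded. Each of these results treats one problem with one estimator. Our purpose is to settle the general questions behind them.
\begin{itemize}
\item[\textbf{i)}] Are the discrete data as good as the jumps, up to a constant factor in the horizon, whatever the quantity to be estimated or the hypothesis to be tested?
\item[\textbf{ii)}] If so, what is the best factor?
\item[\textbf{iii)}] What remains true for arbitrary jump laws, and for L\'evy processes with infinitely many jumps or a Brownian part?
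\end{itemize}

\subsection{Our Results}

The classical approach to \textbf{i)} would be to simulate $\Pi_T$ from the data with a Markov kernel, as in Le Cam's theory. This is impossible in general, however long the horizon (Proposition \ref{prop LeCam}). We therefore give up positivity. We build from the data a \emph{signed} measure $Q$ of total mass one on point configurations such that, up to a small error,
\begin{equation}\label{eq idea}
\E\Big[\Big(\int\varphi\,dQ\Big)^2\Big]\leq\E\big[\varphi(\Pi_T)^2\big]\qquad\mbox{for every statistic }\varphi .
\end{equation}
Two facts make \eqref{eq idea} useful. It is stable under products, so it suffices to prove it for a single jump, where it is a variance bound for linear functionals. And it is enough to carry over risk bounds for estimators and tests (Proposition \ref{prop risks}).

Theorem \ref{thm main} answers \textbf{i)} and \textbf{ii)} for bounded L\'evy densities that are bounded from below on $\D$. If $\Delta\to0$, at any speed, then \eqref{eq idea} holds with $H=(1+\eta)T$ for every $\eta>0$. No smoothness or moment condition is required. If $\Delta$ is fixed and the model is totally bounded in $L_1$, it holds with $H=(\kappa_\Delta+\eta)T$. The constant $\kappa_\Delta$ is explicit, and in nonparametric models it cannot be lowered.

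Thus risk bounds for direct observations become risk bounds for decompounding, with no analysis of the particular procedure. This covers adaptive and shape constrained estimators, nonlinear functionals and goodness-of-fit tests. In the problem of \cite{Duval} the lower bound on the density can be dispensed with, and the term $\Delta^{K+1}$ disappears (Corollary \ref{cor Besov}).

Theorems \ref{thm general} and \ref{thm Levy} answer \textbf{iii)}. With no bound on the density, and even with no density, a horizon of order $T+\Delta T^2$ suffices, and this order is sharp. For L\'evy processes of index $\beta$ whose L\'evy density has smoothness $s$ near $\D$, the critical sampling step is $T^{-\beta/(2s)}$.

Section \ref{sec main} contains the construction and the statements, Section \ref{sec ex} some examples, and Section \ref{sec disc} a comparison with earlier work. The theorems are proved in Section \ref{sec proof} and the remaining statements in the Appendix.

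\section{Main results}\label{sec main}

For a finite signed measure $\alpha$ we write $\|\alpha\|$ for the mass of $|\alpha|$, and
$$\alpha(g)=\int g\,d\alpha,\qquad g_\alpha(y)=\int g(y+x)\,\alpha(dx).$$
A measure and its density are denoted by the same letter. Functions on $\D$ are extended by zero. For probability measures, $\TV(P,P')=\frac12\|P-P'\|$. Exponentials of measures are taken for the convolution product $\star$, and we set
$$A_\nu=\nu-\|\nu\|\delta_0,\qquad P_\nu=\exp(\Delta A_\nu),\qquad W_\nu=\exp(-\Delta A_\nu).$$
Then $P_\nu$ is the law of an increment $Y$, and $P_\nu\star W_\nu=\delta_0$. The letters $C$ and $c$ denote positive constants that do not depend on $T$, $H$, $\Delta$ or on the element of the model.

\subsection{Transfers and their use}

Let $\mathcal{N}$ be the space of finite point configurations in $\D$, and $\emptyset$ the empty configuration.

\begin{definition}\label{def transfer}
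A \emph{transfer} is a finite signed measure $Q$ on $\mathcal{N}$ with $Q(\mathcal{N})=1$, computed from \eqref{eq data} and from an independent randomisation. It has \emph{error} $\varepsilon$ if
\begin{equation}\label{eq def}
\E\big[\|Q(\varphi)\|^2\wedge1\big]\leq\E\big[\|\varphi(\Pi_T)\|^2\big]+\varepsilon
\end{equation}
for every element of the model and every measurable map $\varphi$ from $\mathcal{N}$ to the unit ball of a separable Hilbert space. We denote by $\dd(H,\Delta,T)\in[0,1]$ the infimum of the errors of all transfers.
\end{definition}

\begin{proposition}\label{prop risks}
Let $Q$ be a transfer with error $\varepsilon>0$ and let $S=S(\Pi_T)$ be a statistic. In each case below there is a statistic $\widetilde S$, computed from $Q$, that satisfies the stated bound for every element of the model.
\begin{enumerate}
\item[1)] If $S$ takes values in a closed convex set $\mathcal{C}$ of diameter $L$ in a separable Hilbert space, then for all $a\in\mathcal{C}$
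$$\E\big[\|\widetilde S-a\|^2\big]\leq\E\big[\|S-a\|^2\big]+\varepsilon L^2.$$
\item[2)] If $S$ takes values in an interval $[u,v]$, then so does $\widetilde S$, and for all continuous convex $\ell:[u,v]\to[0,\infty)$
$$\E\big[\ell(\widetilde S)\big]\leq2\,\E\big[\ell(S)\big]+2\varepsilon\big(\ell(u)+\ell(v)\big).$$
\item[3)] If $S$ takes values in a separable $L_1$ or $L_2$ space and $t>0$ is given, then for all $a$ in this space and all $\eta>0$
$$\PP\big(\|\widetilde S-a\|>t\big)\leq8\,\PP\big(\|S-a\|>\eta t\big)+8\eta+16\varepsilon.$$
\end{enumerate}
\end{proposition}

In part 2) the statistic $\widetilde S$ does not depend on $\ell$. If $S$ is a test, the choices $\ell(x)=x$ and $\ell(x)=1-x$ show that both error probabilities are at most doubled, up to $2\varepsilon$. If $S$ is a random function, we apply part 2) at each point and obtain one estimator whose $L_p$ risks are controlled for all $p\in[1,\infty)$ at once. Since the bounds hold at each $\nu$, adaptivity is preserved.

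\subsection{Construction of the transfer}\label{sec constr}

\subsubsection*{Inversion around a pilot}
Let $\mu$ be a known finite measure with $2\Delta\|\nu-\mu\|<\log2$. For small $\Delta$ we can take $\mu=0$. The measure
$$U=P_\nu\star W_\mu-\delta_0=\exp\big(\Delta(A_\nu-A_\mu)\big)-\delta_0$$
has norm less than $1$, and the logarithmic series gives
\begin{equation}\label{eq inverse}
\nu=\mu+\sum_{k\geq1}\frac{(-1)^{k+1}}{k\Delta}\,U^{\star k}\qquad\mbox{on }\D.
\end{equation}
A block of $B$ increments yields the unbiased estimator $\widehat U=\frac1B\sum_{i=1}^B\delta_{Y_i}\star W_\mu-\delta_0$ of $U$. Let $\widehat U_1,\widehat U_2,\ldots$ come from disjoint blocks. The terms of \eqref{eq inverse} are the expectations of the restrictions to $\D$ of
\begin{equation}\label{eq Zk}
Z_1=\frac1\Delta\,\delta_Y\star W_\mu,\qquad Z_k=\frac{(-1)^{k+1}}{k\Delta}\,\widehat U_1\star\cdots\star\widehat U_k\quad(k\geq2).
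\end{equation}

\subsubsection*{A signed law for the jumps}
The next step applies to any known finite measure $\mu$ and any finite or countable family of finite signed measures $Z_k$ on $\D$, where $Z_k$ is computed from $n_k\geq1$ increments. Choose weights $w_k>0$ with $\sum_kw_ke^{an_k}<\infty$ for some $a>0$, and put $\overline w=\sum_kw_kn_k$. Let $\sigma,\eta,\ot>0$. Take $\tau>0$ such that $\tau\sum_kw_k\leq1$ and $\tau\ot\Delta\leq\eta\sigma$, and set
$$r=\frac{\tau\Delta}{(1+\eta)\sigma},\qquad H=(1+\eta)^2\sigma\,\overline w\,T.$$
Instead of cutting the series, we draw one of its terms at random:
$$Z=\mu+\frac{Z_k}{\tau w_k}\ \mbox{ with probability }\tau w_k,\qquad Z=\mu\ \mbox{ with probability }1-\tau\sum_kw_k.$$
Let $N$ be a Poisson variable with mean $T/r$, and let $Z^{(1)},\ldots,Z^{(N)}$ be independent copies of $Z$, each computed from fresh increments. Identify a point of $\D$ with a one-point configuration and put
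$$Q_i=\big(1-rZ^{(i)}(\D)\big)\delta_\emptyset+rZ^{(i)}.$$
Let $Q^*$ be the image of $Q_1\otimes\cdots\otimes Q_N$ under the superposition of configurations. We set $Q=Q^*$ if at most $H/\Delta$ increments were needed, and $Q=\delta_\emptyset$ otherwise.

\begin{proposition}\label{prop build}
Suppose that the increments are independent and identically distributed. Suppose that $\lambda$ and $\Xi$ are finite positive measures on $\D$ such that $\|\lambda\|\leq\ot$ and, for all bounded measurable $g$ on $\D$,
\begin{align}
\mu(g)+\sum_k\E\big[Z_k(g)\big]&=\lambda(g),\label{eq mean}\\
\Delta\sum_kw_k^{-1}\,\E\big[Z_k(g)^2\big]&\leq\sigma\lambda(g^2)+\Xi(g^2).\label{eq var}
\end{align}
Let $\Pi$ be a Poisson process of intensity $T\lambda$. Then, for $\varphi$ as in Definition \ref{def transfer},
$$\E\big[\|Q(\varphi)\|^2\wedge1\big]\leq\E\big[\|\varphi(\Pi)\|^2\big]+\big(e^{4T\|\Xi\|/\sigma}-1\big)+e^{-c\sigma T/\Delta},$$
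where $c$ depends only on $\eta$ and on the sequence $(w_k,n_k)$.
\end{proposition}

\subsection{Comparison theorems}

\subsubsection*{Bounded L\'evy densities}

\begin{assumption}\label{ass cpp}
The set $\D$ has positive Lebesgue measure. The process $X$ is compound Poisson with $\nu\in\V$. Every $\nu\in\V$ has mass at most $\ot$ and a density such that $\nu\leq\MM$ on $\R^d$ and $\nu\geq\mm>0$ on $\D$.
\end{assumption}

Define
\begin{equation}\label{eq kappa}
\kappa_\Delta(\nu)=\sup_g\frac{\E\big[g_{W_\nu}(Y)^2\big]}{\Delta\,\nu(g^2)},\qquad\kappa_\Delta=\sup_{\nu\in\V}\kappa_\Delta(\nu),
\end{equation}
where $g$ ranges over the bounded measurable functions on $\D$ with $\nu(g^2)>0$. The quantities $\Delta^{-1}\E[g_{W_\nu}(Y)^2]$ and $\nu(g^2)$ are the nonparametric information bounds for estimating $\nu(g)$, per unit of time, under discrete and continuous observation (see \cite{Trabs,NS}).

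\begin{lemma}\label{lem kappa}
Under Assumption \ref{ass cpp} we have $e^{\vartheta\Delta}\leq\kappa_\Delta(\nu)\leq2(\MM/\mm)e^{4\vartheta\Delta}$. Moreover $\kappa_\Delta\leq1+C\Delta$ for $\Delta\leq1$.
\end{lemma}

\begin{theorem}\label{thm main}
Grant Assumption \ref{ass cpp} and let $\eta>0$.
\begin{enumerate}
\item[1)] There are constants $\Delta_0,C,c>0$, depending only on $\eta,\ot,\mm,\MM$, such that for all $\Delta\leq\Delta_0$ and $T\geq1$
$$\dd\big((1+\eta)T,\Delta,T\big)\leq Ce^{-cT}.$$
\item[2)] Let $\V$ be totally bounded in $L_1(\R^d)$ and let $\oD<\infty$. There are constants $C,c>0$ such that for all $\Delta\leq\oD$ and $T\geq1$
$$\dd\big((\kappa_\Delta+\eta)T,\Delta,T\big)\leq Ce^{-cT}.$$
\item[3)] Fix $\Delta$. Let $\nu\in\V$ be continuous and positive on $\R^d$. Suppose that for each $h\in C_c^\infty(\R^d)$ we have $\nu+th\in\V$ when $|t|$ is small. If $0<\kappa<\kappa_\Delta(\nu)$, then
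$$\liminf_{T\to\infty}\dd(\kappa T,\Delta,T)>0.$$
\end{enumerate}
\end{theorem}

Parts 2) and 3) match, for instance, when $\D$ is compact and $\V$ is defined by a H\"older bound $\|\nu\|_{C^s}<\MM$ with any $s>0$, by $0<\nu(x)<\MM(1+|x|)^{-d-1}$ for all $x$, and by $\nu>\mm$ on $\D$. The proof of part 3) shows that below $\kappa_\Delta$ the first conclusion of Proposition \ref{prop risks} fails for every estimator, whether or not it comes from a transfer.

The signed nature of $Q$ is essential.

\begin{proposition}\label{prop LeCam}
There is a model $\V$ satisfying Assumption \ref{ass cpp} with the following property. Let $\Delta\leq1$ and $T\Delta^2\to\infty$. For any horizon $H$ and any point process $\widetilde\Pi$ computed from \eqref{eq data} and an independent randomisation, the supremum over $\V$ of the total variation distance between the laws of $\widetilde\Pi$ and $\Pi_T$ tends to $1$.
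\end{proposition}

\subsubsection*{Arbitrary jump laws}

\begin{theorem}\label{thm general}
Let $X$ be compound Poisson, $\D=\R^d\setminus\{0\}$, $\Delta\leq\oD$ and $T\geq1$.
\begin{enumerate}
\item[1)] Let $\V$ be any set of L\'evy measures of mass at most $\ot$. Suppose that $\ot\Delta\leq1/16$, or that $\V$ is totally bounded in total variation. Then
$$\dd(H,\Delta,T)\leq C\,\frac{\Delta T^2}{H}\qquad\mbox{for all }H\geq CT.$$
\item[2)] There is a compact one-parameter family of smooth L\'evy densities on $\R$ for which $\dd(H,\Delta,T)\geq1/20$ whenever $H\leq c\Delta T^2$.
\end{enumerate}
\end{theorem}

Hence, for tests and for the rates in probability of Proposition \ref{prop risks}, discrete data over $[0,H]$ are worth a continuous record of length of order at least $\min\{H,\sqrt{H/\Delta}\}$. In particular, discretisation can at worst halve the exponent of a polynomial rate.

\subsubsection*{L\'evy processes}
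The process $\Pi_T$ and Definition \ref{def transfer} make sense for any L\'evy process when $\D$ stays away from the origin. Let $\beta\in(0,2]$ and $s>0$.

\begin{assumption}\label{ass Levy}
The set $\D$ is a closed ball of positive radius, contained in an open ball $\D'$ at positive distance from $0$. The model consists of all L\'evy processes in $\R^d$ whose triplet $(b,\Sigma,\nu)$ and characteristic exponent $\Psi$ satisfy
$$|b|+|\Sigma|+\int(1\wedge|x|^2)\,\nu(dx)\leq\MM,\qquad|\Psi(u)|\leq\MM(1+|u|^\beta),$$
and for which $\nu$ has a density with $\nu(x)\leq\MM(1+|x|^{-d-2})$, $\|\nu\|_{C^s(\D')}\leq\MM$ and $\nu\geq\mm>0$ on $\D$.
\end{assumption}

The value $\beta=2$ allows an unknown Brownian part and jumps of infinite variation.

\begin{theorem}\label{thm Levy}
Grant Assumption \ref{ass Levy}.
\begin{enumerate}
\item[1)] Let $\gamma>\beta/(2s)$ and $\eta>0$. Then $\dd\big((1+\eta)T,\Delta,T\big)\leq CT^{-c}$ for all $T\geq1$ and $\Delta\leq T^{-\gamma}$.
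\item[2)] Let $\MM$ be large enough, $\gamma<\beta/(2s)$ and $\Delta=\Delta_T\geq T^{-\gamma}$. Then, for every $q>0$, $\liminf_{T\to\infty}\dd(T^q,\Delta,T)>0$.
\end{enumerate}
\end{theorem}

This threshold concerns the transfer of all procedures at once. A particular problem may tolerate a larger step.

\subsection{Convergence rates}

Let $\theta(\nu)$ be an arbitrary parameter, taking the form of a measurable function from a probability space to $[-L,L]$. A one-point space corresponds to a real functional. For $p\in[1,\infty)$ put
$$\mathcal{R}_T=\inf_S\sup_{\nu\in\V}\E\big[\|S-\theta(\nu)\|_{L_p}^p\big],$$
where $S$ ranges over the estimators based on $\Pi_T$. Let $\mathcal{R}_H^\Delta$ be the same quantity for the data \eqref{eq data}.

\begin{corollary}\label{cor minimax}
In the situation of part 1) or 2) of Theorem \ref{thm main}, with $\kappa=1+\eta$ or $\kappa=\kappa_\Delta+\eta$ respectively,
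$$\mathcal{R}^\Delta_{\kappa T}\leq2\,\mathcal{R}_T+C(2L)^pe^{-cT}.$$
The constants do not depend on $\theta$ or $p$. For $p=2$ the factor $2$ can be replaced by $1$. If all $\nu\in\V$ are carried by $\D$, we also have $\mathcal{R}_{\kappa T}\leq\mathcal{R}^\Delta_{\kappa T}$.
\end{corollary}

We return to the problem of \cite{Duval}. Let $d=1$ and let $\D$ be a compact interval; the origin is removed from it if necessary, which changes no norm. Let $(\widehat g_n)$ be any sequence of density estimators based on $n$ independent observations. Put
$$r_n(L)=\sup\big(\E\big[\|\widehat g_n-g\|_{L_p(\D)}^p\big]\big)^{1/p},$$
the supremum being over the probability densities $g$ on $\D$ with Besov norm $\|g\|_{\mathcal{B}^s_{\pi\infty}(\D)}\leq L$.

\begin{corollary}\label{cor Besov}
Let $0<\underline\vartheta\leq\ot$ and let $\mathcal{F}$ be a set of probability densities on $\R$ bounded by $\MM$. Suppose that $\Delta$ is at most a small constant depending on $\ot,\MM,\D$, or that $\Delta\leq\oD$ and $\mathcal{F}$ is totally bounded in $L_1(\R)$. There is an estimator $\widetilde f$ based on \eqref{eq data} with $H=T$, not depending on $s,\pi,p,L$, such that for large $T$
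$$\big(\E\big[\|\widetilde f-f\|_{L_p(\D)}^p\big]\big)^{1/p}\leq C\,r_{\lfloor cT\rfloor}\big(C(L+1)\big)+CT^{-1/2}$$
for all $\vartheta\in[\underline\vartheta,\ot]$ and all $f\in\mathcal{F}$ with $\|f\|_{\mathcal{B}^s_{\pi\infty}(\D)}\leq L$. The constant $C$ may depend on $s,\pi,p$.
\end{corollary}

Here $f$ may vanish, and its Besov regularity is used only on $\D$. Take for $\widehat g_n$ a wavelet threshold estimator \cite{DJKP,KP} with a sufficiently regular basis, and let $s>1/\pi$. We get, adaptively and up to the logarithms of the direct problem, the rate $T^{-\alpha}$ with
$$\alpha=\min\Big\{\frac{s}{2s+1},\frac{s+1/p-1/\pi}{2s+1-2/\pi}\Big\}.$$
This holds for every sequence $\Delta_T\to0$, and for every bounded sequence if $\mathcal{F}$ is totally bounded.

\section{Examples}\label{sec ex}

Take $\vartheta=1$ and jump densities $f$ carried by $\D=(0,1]$, with $\mm\leq f\leq\MM$ on $\D$. Outside an event of probability $O(e^{-cT})$, the process $\Pi_T$ consists of between $T/2$ and $2T$ independent draws from $f$. Periodic H\"older balls and sets of bounded monotone densities are totally bounded. The following rates are therefore attained from \eqref{eq data} with $H=T$, for any bounded sampling step.
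\begin{itemize}
\item Over a H\"older ball of smoothness $s$, the functional $\int f^2$ can be estimated at the rate $T^{-\min\{1/2,\,4s/(4s+1)\}}$ of the direct problem \cite{BR,BM,Laurent}. The elbow stays at $s=1/4$.
\item Over the same ball, uniformity of the jumps can be tested against alternatives at $L_2$ distance of order $T^{-2s/(4s+1)}$, which is Ingster's rate \cite{Ingster}.
\item A monotone jump density can be estimated in $L_1$ at the rate $T^{-1/3}$ of \cite{Birge}.
\end{itemize}
Conversely, every lower bound for direct observations over one of these classes applies to the discrete data.

When $\Delta_T\to0$ the constants are transferred as well. Suppose that Assumption \ref{ass cpp} holds, that $\V$ is carried by $\D$, that $p=2$, and that $\mathcal{R}_T$ is regularly varying in $T$. Letting $\eta\to0$ in Corollary \ref{cor minimax} gives $\mathcal{R}_T^{\Delta_T}/\mathcal{R}_T\to1$, however slowly $\Delta_T$ vanishes.

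\section{Discussion}\label{sec disc}

\subsection{Relation to other works}

Inversion of the compounding map by a logarithmic series is due to Buchmann and Gr\"ubel \cite{BG}, and it underlies the estimator of Duval \cite{Duval}. Formula \eqref{eq inverse} is a version of this series centred at a pilot. Van Es \textit{et al.} \cite{vanEs} study kernel estimators for a fixed step. Coca \cite{Coca2} obtains adaptive minimax rates for all bounded $\Delta$, over balls of $\mathcal{B}^s_{p\infty}(\R)$ and for the $L_p(\R)$ loss with the same $p$, under a tail condition. Duval and Kappus \cite{DK} treat the $L_2$ loss and allow $\Delta$ to grow slowly. These two papers work on the whole line, which Corollary \ref{cor Besov} does not. On the other hand, Corollary \ref{cor Besov} includes the spatially inhomogeneous case $\pi<p$. Efficiency for linear functionals is studied in \cite{Coca1,NS,Trabs}. Theorem \ref{thm main} shows that the information bound of those papers also governs nonlinear and infinite-dimensional problems. For the estimation of general L\'evy densities at high frequency we refer to \cite{CGC,DM}.

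The only earlier comparison of the two observation schemes as whole experiments that we know of is by Mariucci \cite{Mariucci}. She proves their equivalence in Le Cam's sense, which covers all bounded losses. Her result needs smooth densities and, in the compound Poisson case, $T\Delta\to0$. Under that condition, with probability tending to one, no increment contains two jumps.

Inequality \eqref{eq idea} is a constructive relative of the \emph{less noisy} order of K\"orner and Marton \cite{KM}. That order is known to be stable under products, and Makur and Polyanskiy \cite{MP} characterise it by $\chi^2$ divergences. Signed inverses of Markov kernels are used for learning from corrupted data \cite{vRW} and for quantum error mitigation \cite{TBG}. Removing a truncation bias by a random index is a Monte Carlo device \cite{McLeish,RG}. The formula used for part 2) of Proposition \ref{prop risks} is a smoothed monotone rearrangement \cite{CFG}.

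\subsection{Possible extensions}

Our results concern information and not computation. The transfer is explicit, but integrating a general statistic against it may take a time exponential in $T$.

Proposition \ref{prop risks} does not cover every loss, and Proposition \ref{prop LeCam} shows that some restriction is needed. We do not know whether risks for an arbitrary metric can be transferred up to a constant. The maximum norm over $T^{O(1)}$ points is within a constant factor of an $L_p$ norm with $p=\log T$, so bounds on its moment of order $\log T$ are covered.

Proposition \ref{prop build} uses nothing about $X$ beyond \eqref{eq mean} and \eqref{eq var}. It may therefore apply to other inverse problems in which linear functionals can be estimated at the parametric rate, such as random sums with other counting laws \cite{BMP}.

\section{Proofs of the theorems}\label{sec proof}

\subsection{Proof of parts 1) and 2) of Theorem \ref{thm main}}

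\subsubsection*{Preliminary lemmas}

We say that a finite positive measure $\Gamma$ \emph{dominates} a random finite signed measure $Z$ if $\E[Z(g)^2]\leq\Gamma(g^2)$ for all bounded measurable real $g$. Summing over an orthonormal basis extends the inequality to functions with values in a separable Hilbert space.

\begin{lemma}\label{lem tensor}
Let $Z$ and $Z'$ be independent and dominated by $\Gamma$ and $\Gamma'$. Then $Z\otimes Z'$ is dominated by $\Gamma\otimes\Gamma'$. Domination is also preserved by taking images under a measurable map. In particular, on $\R^d$, $Z\star Z'$ is dominated by $\Gamma\star\Gamma'$.
\end{lemma}

\begin{proof}
Conditionally on $Z'$, the function $x\mapsto Z'(g(x,\cdot))$ is bounded. Hence
$$\E\big[(Z\otimes Z')(g)^2\big]\leq\int\E\big[Z'(g(x,\cdot))^2\big]\,\Gamma(dx)\leq(\Gamma\otimes\Gamma')(g^2).$$
For images, compose $g$ with the map.
\end{proof}

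\begin{proof}[Proof of Proposition \ref{prop build}]
We first work with an infinite sequence of increments. By \eqref{eq mean}, $\E[Z(g)]=\lambda(g)$. The variance of $Z(g)$ is at most $\E[(Z-\mu)(g)^2]$, so \eqref{eq var} gives
$$\E\big[Z(g)^2\big]\leq\lambda(g)^2+\sum_k\frac{\E[Z_k(g)^2]}{\tau w_k}\leq\Big(\ot+\frac{\sigma}{\tau\Delta}\Big)\lambda(g^2)+\frac{\Xi(g^2)}{\tau\Delta}.$$
The choice of $\tau$ ensures that $\ot+\sigma/(\tau\Delta)\leq1/r$. Therefore
$$r\,\E\big[Z(g)^2\big]\leq\lambda(g^2)+\Xi(g^2)/\sigma,$$
and $\overline Q=(1-r\|\lambda\|)\delta_\emptyset+r\lambda$ is a probability measure.

Let now $g$ be bounded on $\D\cup\{\emptyset\}$ and put $g_0=g-g(\emptyset)$ on $\D$. Then $Q_i(g)=g(\emptyset)+rZ^{(i)}(g_0)$, whence
\begin{align*}
\E\big[Q_i(g)^2\big]&\leq g(\emptyset)^2+2rg(\emptyset)\lambda(g_0)+r\lambda(g_0^2)+\frac r\sigma\,\Xi(g_0^2)\\
&=\overline Q(g^2)+\frac r\sigma\,\Xi(g_0^2).
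\end{align*}
Thus $Q_i$ is dominated by $\overline Q+\frac{2r}\sigma(\Xi+\|\Xi\|\delta_\emptyset)$. The $N$-fold product of this measure is $\overline Q^{\otimes N}$ plus a positive measure of mass $(1+4r\|\Xi\|/\sigma)^N-1$. The superposition of a Poisson number, with mean $T/r$, of independent draws from $\overline Q$ is a Poisson process of intensity $T\lambda$. Applying Lemma \ref{lem tensor} given $N$ and averaging over $N$, we obtain
$$\E\big[\|Q^*(\varphi)\|^2\big]\leq\E\big[\|\varphi(\Pi)\|^2\big]+e^{4T\|\Xi\|/\sigma}-1.$$

It remains to bound $\PP(Q\neq Q^*)$. The number of increments used is $\sum_kn_kN_k$, where the $N_k$ are independent Poisson variables with means $zw_k$ and $z=(1+\eta)\sigma T/\Delta$. It exceeds $H/\Delta=(1+\eta)\overline wz$ with probability at most
$$\exp\Big(z\Big[\sum_kw_k(e^{tn_k}-1)-t(1+\eta)\overline w\Big]\Big),\qquad t>0.$$
The bracket is negative for $t$ small, which concludes the proof.
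\end{proof}

The pilot is a minimum distance estimator in the manner of Yatracos \cite{Yatracos}.

\begin{lemma}\label{lem pilot}
Let $\V$ be a set of finite L\'evy measures that is totally bounded in total variation. Let $0<\Delta_0\leq\oD$ and $\rho>0$. For $\Delta\in[\Delta_0,\oD]$ there is an estimator $\widehat\mu$, based on $n$ increments and with values in a fixed finite subset of $\V$, such that $\PP(\|\widehat\mu-\nu\|>\rho)\leq Ce^{-cn}$ for all $\nu\in\V$.
\end{lemma}

\begin{proof}
The closure of $\V$ is compact and its elements have no atom at $0$. The map $(\nu,\Delta)\mapsto P_\nu$ is continuous. It is injective in $\nu$ by uniqueness in the L\'evy--Khintchine formula. So there is $b>0$ such that $\|\nu-\nu'\|\geq\rho$ implies $\TV(P_\nu,P_{\nu'})\geq b$, for all $\nu,\nu'\in\V$ and $\Delta\in[\Delta_0,\oD]$.

Choose a finite $\V_0\subset\V$ such that each $P_\nu$ is within distance $b/4$ of some $P_{\mu}$ with $\mu\in\V_0$, for all these $\Delta$. For each pair in $\V_0$ pick a set on which the total variation distance is attained. Let $\widehat\mu$ minimise over $\mu\in\V_0$ the largest discrepancy, on these sets, between $P_\mu$ and the empirical law. By Hoeffding's inequality, with probability at least $1-Ce^{-cn}$ the empirical law is within $b/16$ of $P_\nu$ on all these sets. In that case $\TV(P_{\widehat\mu},P_\nu)\leq2(b/4+b/16)+b/4<b$.
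\end{proof}

For a finite signed measure $\alpha$, let $\alpha^\circ$ be its restriction to $\R^d\setminus\{0\}$. When $\alpha^\circ$ has a bounded density, let $[\alpha]$ be the supremum norm of this density. We have $[\alpha\star\alpha']\leq[\alpha]\,\|\alpha'\|+\|\alpha\|\,[\alpha']$, and therefore
\begin{equation}\label{eq Leibniz}
[\alpha^{\star k}]\leq k[\alpha]\,\|\alpha\|^{k-1},\qquad[\exp\alpha]\leq[\alpha]\,e^{\|\alpha\|}.
\end{equation}
Under Assumption \ref{ass cpp}, for $\nu\in\V$ and bounded $\Delta$, expanding the exponentials gives
\begin{equation}\label{eq basic}
\|W_\nu-\delta_0\|+[W_\nu]+[P_\nu]\leq C\Delta,\qquad[P_\nu-\Delta\nu]\leq C\Delta^2.
\end{equation}
If $g$ vanishes outside $\D$, then $|\alpha|(g^2)\leq[\alpha]\,\|g\|_2^2\leq[\alpha]\,\nu(g^2)/\mm$. Finally, for any bounded $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq CS}
\E\big[g_\alpha(Y)^2\big]\leq\|\alpha\|\,(P_\nu\star|\alpha|)(g^2).
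\end{equation}

\subsubsection*{Completion of the proof}

We may assume $\eta\leq1$. Since $\kappa_\Delta$ is bounded, it is enough to obtain the horizons $(1+C\eta)T$ and $(\kappa_\Delta+C\eta)T$ with $C$ independent of $\eta$. We apply Proposition \ref{prop build} to the measures \eqref{eq Zk}, with $\lambda$ the restriction of $\nu$ to $\D$ and
$$n_1=w_1=1,\qquad n_k=kB,\quad w_k=\frac{\eta\,2^{-k}}{kB}\quad(k\geq2).$$
Then $\overline w\leq1+\eta$, and \eqref{eq mean} is \eqref{eq inverse}. Suppose that $\widehat U$ is dominated by a measure $\Gamma$ with $\|\Gamma\|\leq1/4$. By Lemma \ref{lem tensor} and then \eqref{eq Leibniz},
\begin{align}
\Delta\sum_{k\geq2}w_k^{-1}\E\big[Z_k(g)^2\big]&\leq\frac{B}{\eta\Delta}\sum_{k\geq2}\frac{2^k}{k}\,\Gamma^{\star k}(g^2)\label{eq high1}\\
&\leq\frac{8B\|\Gamma\|\,[\Gamma]}{\eta\,\mm\,\Delta}\,\nu(g^2).\label{eq high2}
\end{align}

\medskip\noindent\emph{Part 1).} Take $\mu=0$ and $B=1$. Then $\widehat U(g)=g(Y)-g(0)$, so $\widehat U$ is dominated by
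\begin{equation}\label{eq Gamma1}
\Gamma=2\big(P_\nu^\circ+\|P_\nu^\circ\|\delta_0\big),\qquad\|\Gamma\|\leq4\ot\Delta.
\end{equation}
By \eqref{eq basic}, $[\Gamma]\leq C\Delta$, so \eqref{eq high2} is at most $C\Delta\,\nu(g^2)/\eta$. Also
$$\Delta\,\E\big[Z_1(g)^2\big]=\Delta^{-1}P_\nu(g^2)\leq(1+C\Delta)\,\nu(g^2).$$
For $\Delta$ small enough, \eqref{eq var} thus holds with $\sigma=1+\eta$ and $\Xi=0$. We get a transfer with horizon at most $(1+\eta)^4T$ and error $e^{-cT}$.

\medskip\noindent\emph{Part 2).} By part 1) and since $\kappa_\Delta\geq1$, we may assume $\Delta\geq\Delta_0$. Let $\rho>0$ be small. We spend the first $\lfloor\eta T/\Delta\rfloor$ increments on the pilot of Lemma \ref{lem pilot} and condition on its value $\mu$. At the price of a term $Ce^{-cT}$ in \eqref{eq def}, we may assume $\|\mu-\nu\|\leq\rho$. In the estimates below the constants do not depend on $\rho$.

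We have $\|U\|\leq C\rho$ and $[U]\leq C\Delta$. Take $B=\lceil\rho^{-2}\rceil$. Since
$$\E\big[\widehat U(g)^2\big]\leq U(g)^2+B^{-1}\E\big[g_{W_\mu}(Y)^2\big],$$
inequality \eqref{eq CS} shows that $\widehat U$ is dominated by
\begin{equation}\label{eq Gamma2}
\Gamma=\|U\|\,|U|+B^{-1}\|W_\mu\|\,P_\nu\star|W_\mu|,\qquad\|\Gamma\|\leq C\rho^2.
\end{equation}
Moreover $[\Gamma]\leq C\rho\Delta$. Hence \eqref{eq high2} is at most $C\rho\,\nu(g^2)/\eta$.

For the first term put $\alpha=W_\mu-W_\nu=W_\nu\star U$. Then $\|\alpha\|\leq C\rho$ and $[P_\nu\star|\alpha|]\leq C\Delta$. By \eqref{eq CS}, $\E[g_\alpha(Y)^2]\leq C\rho\Delta\,\nu(g^2)$. The triangle inequality in $L_2(P_\nu)$ and \eqref{eq kappa} give
$$\Delta\,\E\big[Z_1(g)^2\big]=\Delta^{-1}\E\big[g_{W_\mu}(Y)^2\big]\leq\big(\sqrt{\kappa_\Delta}+C\sqrt\rho\big)^2\nu(g^2).$$
We can now fix $\rho$ so that \eqref{eq var} holds with $\sigma=\kappa_\Delta+\eta$ and $\Xi=0$. The total horizon is at most $\eta T+(1+\eta)^3(\kappa_\Delta+\eta)T$ and the error is at most $Ce^{-cT}$.\qed

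\subsection{Proof of part 3) of Theorem \ref{thm main}}

\subsubsection*{Preliminary result}

For two laws with densities $p_0,p_1$, put $\mathcal{B}=\frac12\int p_0p_1/(p_0+p_1)$. Given two elements of the model, we write $\mathcal{B}_c,\TV_c$ for the quantities attached to the two laws of $\Pi_T$, and $\mathcal{B}_d,\TV_d$ for those attached to the two laws of \eqref{eq data}.

\begin{lemma}\label{lem two}
We have $\dd(H,\Delta,T)\geq\mathcal{B}_d-\mathcal{B}_c\geq\frac14(\TV_c^2-\TV_d)$.
\end{lemma}

\begin{proof}
The number $\mathcal{B}$ is the Bayes risk for estimating the label in $\{0,1\}$, under the uniform prior and the quadratic loss. Part 1) of Proposition \ref{prop risks}, applied to the Bayes estimator, gives the first inequality. Next, $4\mathcal{B}=1-\frac12\int(p_0-p_1)^2/(p_0+p_1)$. This is at least $1-\TV$, and at most $1-\TV^2$ by the Cauchy--Schwarz inequality.
\end{proof}

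\subsubsection*{Completion of the proof}

Write $P=P_\nu$ and $W=W_\nu$, and let $h\in C_c^\infty(\R^d)$. The function $h/\nu$ is bounded. So the law under $\nu+th$ of the jumps in one sampling interval is differentiable in quadratic mean at $t=0$, with score $\sum_{i\leq R_\Delta}(h/\nu)(\xi_i)-\Delta\int h$. This differentiability passes to any function of the observation, the new score being the conditional expectation of the old one \cite{LY}. Let $s_h(Y)$ be the score of $Y$. By the Mecke formula, for $\psi\in L_2(P)$,
\begin{equation}\label{eq Mecke}
\E\big[\psi(Y)s_h(Y)\big]=\Delta\int\big(\E[\psi(Y+x)]-\E[\psi(Y)]\big)h(x)\,dx.
\end{equation}

We claim that the scores $s_h$ are dense among the centred functions of $L_2(P)$. Let $\psi$ be centred and orthogonal to all of them. By \eqref{eq Mecke}, the locally integrable function $u(x)=\E[\psi(Y+x)]$ vanishes almost everywhere, and $u(0)=0$. Now $P\star P\star|W|\leq e^{2\vartheta\Delta}P_{3\nu}$. The density of $P_{3\nu}$ with respect to $P$ is $\E[e^{-2\vartheta\Delta}3^{R_\Delta}\,|\,Y]$, which belongs to $L_2(P)$. Hence $\psi$ is integrable for $P\star P\star|W|$. Fubini's theorem and $W\star P=\delta_0$ give $\psi(y)=\int u(y+x)W(dx)$ for $P$-almost every $y$. As $P\star|W|$ is absolutely continuous outside the origin, this integral vanishes $P$-almost everywhere. The claim follows.

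Choose $g$ in \eqref{eq kappa} such that $\psi=g_W$ satisfies $\E[\psi(Y)^2]>\kappa\Delta\,\nu(g^2)$. We have $\E[\psi(Y+x)]=g(x)$ and $g(0)=0$. So $\psi$ is centred and $\E[\psi(Y)s_h(Y)]=\Delta\int gh$. If $s_h$ is close enough to $\psi$, then
$$\Big(\Delta\int gh\Big)^2>\kappa\Delta\,\nu(g^2)\,\E\big[s_h(Y)^2\big].$$
By the Cauchy--Schwarz inequality this implies
$$I_c:=\int_\D\frac{h^2}{\nu}>\frac\kappa\Delta\,\E\big[s_h(Y)^2\big]=:I_d.$$
Compare $\nu$ with $\nu+h/\sqrt T$, for $H=\kappa T$. By local asymptotic normality, the likelihood ratios of the continuous and discrete experiments converge in law under $\nu$ to $L(I_c)$ and $L(I_d)$. Here $L$ is the exponential martingale of a standard Brownian motion. Therefore $\mathcal{B}_c\to b(I_c)$ and $\mathcal{B}_d\to b(I_d)$, where $b(I)=\frac12\E[L(I)/(1+L(I))]$. The function $x/(1+x)$ is strictly concave, so $b$ is strictly decreasing. Lemma \ref{lem two} concludes the proof.\qed

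\subsection{Proof of Theorem \ref{thm general}}

\emph{Part 1).} We use the construction of Theorem \ref{thm main} with $\eta=1$. Formulas \eqref{eq high1}, \eqref{eq Gamma1} and \eqref{eq Gamma2} were obtained without any use of densities.

Suppose first that $\ot\Delta\leq1/16$, and take $\mu=0$, $B=1$. By \eqref{eq Gamma1}, the measure on the right of \eqref{eq high1} has mass at most $\Delta^{-1}\sum_{k\geq2}(8\ot\Delta)^k\leq C\Delta$. The first term of \eqref{eq var} is $\Delta^{-1}P_\nu^\circ(g^2)$, and $\Delta^{-1}P^\circ_\nu$ is at most $\nu$ plus a measure of mass $\ot^2\Delta$. So \eqref{eq var} holds for every $\sigma\geq1$, with $\|\Xi\|\leq C\Delta$.

Suppose next that $\ot\Delta>1/16$. We spend half of the data on the pilot, with $\rho$ a small constant. Outside an event of probability $Ce^{-cH/\Delta}$, formulas \eqref{eq CS}, \eqref{eq high1} and \eqref{eq Gamma2} bound the whole left side of \eqref{eq var} by $\Xi(g^2)$, with $\|\Xi\|\leq C\leq C'\Delta$.

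In both cases we may take $\sigma=cH/T$, which is at least $1$ for $H\geq CT$. Proposition \ref{prop build} gives
$$\dd(H,\Delta,T)\leq e^{C\Delta T^2/H}-1+Ce^{-cH/\Delta}.$$
The result follows because $\dd\leq1$ and $e^{-cH/\Delta}\leq C\Delta/H$.

\medskip\noindent\emph{Part 2).} Let $f$ be a smooth probability density supported in $[2,3]$, and let $\nu_t=f+t\,f\star f$ for $t\in[0,1]$. We compare $\nu_0$ with $\nu_t$ for $t=1/T$. The event that $\Pi_T$ has a point in $[4,6]$ shows that $\TV_c\geq1-e^{-1}$.

Under $\nu_t$, an increment is a sum of $N+2N'$ independent draws from $f$, where $N$ and $N'$ are independent Poisson variables with means $\Delta$ and $t\Delta$. Replacing $N'$ by $N'\wedge1$ costs at most $(t\Delta)^2$ in total variation. The likelihood ratio of $N+2$ to $N$ at the integer $k$ is $k(k-1)/\Delta^2$. So the $\chi^2$ divergence of $N+2(N'\wedge1)$ from $N$ is at most
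$$(t\Delta)^2\,\frac{\E[N^2(N-1)^2]}{\Delta^4}=t^2(\Delta^2+4\Delta+2).$$
For $n\leq H/\Delta$ increments, Pinsker's inequality gives $\TV_d\leq C(nt^2+\sqrt{nt^2})$, and $nt^2\leq H/(\Delta T^2)\leq c$. For $c$ small we have $\TV_d\leq1/10$, and Lemma \ref{lem two} gives $\dd\geq1/20$.\qed

\subsection{Proof of Theorem \ref{thm Levy}}

Let $P$ be the law of $Y=X_\Delta$. Terms $o(1)$ are uniform over the model as $\Delta\to0$.

\subsubsection*{Preliminary result}

\begin{lemma}\label{lem small}
Let $\varrho>0$ and $l\geq1$. Then $\PP(|Y|>\varrho)\leq C\Delta$, and on $\{|y|>\varrho\}$ we have
$$P(dy)\leq\Delta\,\overline\nu(y)\,dy+P'(dy).$$
Here $\|P'\|\leq C\Delta^l$, $\overline\nu\leq C$, and $\overline\nu\leq\nu+o(1)$ uniformly on compact subsets of $\D'$.
\end{lemma}

\begin{proof}
Let $0<\delta<1\wedge\mathrm{dist}(0,\D')$. Let $\nu_\delta$ be the restriction of $\nu$ to $\{|x|>\delta\}$; its mass and its density are bounded. Let $Y'$ be $Y$ minus its jumps of norm larger than $\delta$. Conditioning on the number of these jumps gives the decomposition, with $\overline\nu(y)=\E[\nu_\delta(y-Y')]+C\Delta$ and $P'$ the law of $Y'$ restricted to $\{|y|>\varrho\}$. Since $\E|Y'|^2\leq C\Delta$ and $\nu$ is H\"older on $\D'$, the bounds on $\overline\nu$ and on $\PP(|Y|>\varrho)$ follow.

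For $t=(2\delta)^{-1}\log(1/\Delta)$, each coordinate of $Y'$ satisfies
$$\log\E\big[e^{\pm tY'_i}\big]\leq C\Delta(t+t^2e^{t\delta})\leq C.$$
Hence $\|P'\|\leq C\Delta^{\varrho/(2\delta\sqrt d)}$, and it suffices to take $\delta$ small.
\end{proof}

\subsubsection*{Completion of the proof of part 1)}

We may assume $T$ large, so that $\Delta$ is small. Choose $a$ with $1/(2s\gamma)<a<1/\beta$, and put
$$h=\Delta^a,\qquad\zeta=\Delta h^{-\beta}=\Delta^{1-a\beta}.$$
Fix an integer $J$ such that $h^{-d}\zeta^{J+1}/\Delta\leq h^s$ for $\Delta\leq1$. Let $\K$ be a real even Schwartz function whose Fourier transform $\widehat\K$ takes values in $[0,1]$, equals $1$ near $0$ and vanishes outside the unit ball. Put $\K_h=h^{-d}\K(\cdot/h)$. For $k\leq J$, let $Z_k$ be the restriction to $\D$ of
$$\frac{(-1)^{k+1}}{k\Delta}\,\K_h\star(\delta_{Y_1}-\delta_0)\star\cdots\star(\delta_{Y_k}-\delta_0),$$
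and let $\lambda=\sum_{k\leq J}\E[Z_k]$. Let $\chi$ be a smooth function with values in $[0,1]$, compactly supported in $\D'$ and equal to $1$ near $\D$.

\medskip\noindent\emph{The mean.} For $|u|\leq1/h$ we have $|\Delta\Psi(u)|\leq C\zeta$, so
$$\sum_{k\leq J}\frac{(-1)^{k+1}}{k\Delta}\big(e^{\Delta\Psi(u)}-1\big)^k=\Psi(u)+O(\zeta^{J+1}/\Delta).$$
Let $x\in\D$. By Fourier inversion and the choice of $J$, the density $\lambda(x)$ is within $Ch^s$ of the value at $0$ of the generator of $X$ applied to $y\mapsto\K_h(x-y)$. We split this function by means of $\chi$. The function $(1-\chi)\K_h(x-\cdot)$ has $C^2$ norm $O(h^s)$, so it contributes $O(h^s)$. The function $\chi\K_h(x-\cdot)$ vanishes near $0$, so it contributes $\K_h\star(\chi\nu)(x)$. This equals $\nu(x)+O(h^s)$, because $\K$ has integral one and all its other moments vanish. Thus
\begin{equation}\label{eq bias}
\sup_{\D}|\lambda-\nu|\leq Ch^s.
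\end{equation}
In particular $\lambda$ is a positive measure of bounded mass.

\medskip\noindent\emph{The second moments.} Let $g$ be bounded on $\D$ with $\|g\|_2=1$. Put $G=\K_h\star g$ and
$$F_k=\big((\delta_{Y_1}-\delta_0)\star\cdots\star(\delta_{Y_k}-\delta_0)\big)(G),$$
so that $|Z_k(g)|=|F_k|/(k\Delta)$. We have $\|G\|_2\leq1$ and $\|G\|_\infty^2\leq Ch^{-d}$. Outside any fixed neighbourhood of $\D$, the function $G$ is smaller than any power of $\Delta$, both in $L_2$ and in $L_\infty$. We apply Lemma \ref{lem small} with $J\varrho<\mathrm{dist}(0,\D)$ and $l\geq ad+2$. It gives
$$\E[F_1^2]\leq(1+o(1))\,\Delta\int G^2\chi\nu+o(\Delta).$$
The functions $v=\sqrt{\chi\nu}$ are uniformly equicontinuous over the model, so
$$\|vG-\K_h\star(vg)\|_2\leq\int|\K_h(y)|\,\|v-v(\cdot-y)\|_\infty\,dy=o(1).$$
Also $\|\K_h\star(vg)\|_2^2\leq\|vg\|_2^2=\nu(g^2)$. Therefore $\E[F_1^2]\leq\Delta(\nu(g^2)+o(1))$.

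Let $2\leq k\leq J$. If all $|Y_i|\leq\varrho$, then $|F_k|\leq C\Delta$. By symmetry,
$$\E[F_k^2]\leq C\Delta^2+k\,\E\big[F_k^2\one_{\{|Y_1|>\varrho\}}\big].$$
Write $F_k=G_\alpha(Y_1)-G_\alpha(0)$, where $\alpha=(\delta_{Y_2}-\delta_0)\star\cdots\star(\delta_{Y_k}-\delta_0)$ is independent of $Y_1$. The variable $G_\alpha(0)$ has the law of $F_{k-1}$. By Plancherel's theorem,
$$\E\big[\|G_\alpha\|_2^2\big]\leq\sup_{|u|\leq1/h}\big(\E|e^{iu\cdot Y}-1|^2\big)^{k-1}\leq C\zeta.$$
Lemma \ref{lem small} now yields $\E[F_k^2]\leq C\Delta\big(\Delta+\zeta+\E[F_{k-1}^2]\big)$. By induction, $\E[F_k^2]=o(\Delta)$.

\medskip\noindent\emph{Conclusion.} Take $\mu=0$, $n_k=k$, $w_1=1$ and $w_k=\eta/J^2$ for $2\leq k\leq J$, so that $\overline w\leq1+\eta$. By \eqref{eq bias} and $\nu\geq\mm$ on $\D$, condition \eqref{eq var} holds with $\sigma=1+\eta$ and $\Xi=0$ when $\Delta$ is small. Proposition \ref{prop build} gives \eqref{eq def} with horizon at most $(1+\eta)^4T$ and error $e^{-cT}$, for a Poisson process of intensity $T\lambda$ in place of $\Pi_T$. The total variation distance between these two processes is at most
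$$\Big(T\int_\D(\sqrt\lambda-\sqrt\nu)^2\Big)^{1/2}\leq C\sqrt T\,h^s\leq CT^{1/2-\gamma as}.$$
Since $\gamma as>1/2$ and $\eta$ is arbitrary, part 1) is proved.\qed

\subsubsection*{Proof of part 2)}

Let $X$ be the sum of two independent processes. The first is the isotropic stable process with exponent $-|u|^\beta$, a Brownian motion if $\beta=2$. The second is compound Poisson, with a L\'evy density $\nu_0\in C_c^\infty(\D')$ that is at least $\mm+1$ on $\D$. We compare $X$ with the process obtained by replacing $\nu_0$ with $\nu_0+v$, where
$$v=\omega^{-s-l}\,\partial_1^l\big(w(x)\cos(\omega x_1)\big),\qquad\omega=T^{1/(2s)}.$$
Here $l\geq1$ is an integer, and $w\neq0$ is smooth, supported in $\D$, and so small that $\|v\|_{C^s}\leq1$ for all $\omega\geq1$. Both processes belong to the model if $\MM$ is large enough, independently of $l$.

We have $T\|v\|_2^2\to\|w\|_2^2/2>0$. The Hellinger affinity of the two laws of $\Pi_T$ is at most $\exp(-cT\|v\|_2^2)$, so $\liminf\TV_c>0$.

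Let $p_\Delta$ be the density of the stable part at time $\Delta$. It has integrable derivatives of all orders, and $\|\partial_1^lp_\Delta\|_1=C\Delta^{-l/\beta}$ by scaling. Since $\int v=0$, the two laws of an increment differ by $\Delta\,p_\Delta\star v\star\int_0^1P_{\nu_0+tv}\,dt$. Moving the $l$ derivatives onto $p_\Delta$, we find
$$\TV_d\leq T^q\,\|p_\Delta\star v\|_1\leq CT^q\big(\omega\Delta^{1/\beta}\big)^{-l}\leq CT^{\,q-l(1/(2s)-\gamma/\beta)}.$$
This tends to $0$ for $l$ large. Lemma \ref{lem two} concludes the proof.\qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop risks}}

1) Let $\widetilde S$ be the projection of $Q(S)$ on $\mathcal{C}$. As $Q$ has mass one, $\|\widetilde S-a\|\leq\|Q(S-a)\|\wedge L$. Apply \eqref{eq def} to $\varphi=(S-a)/L$.

\medskip\noindent 2) Define $\Lambda:\R\to[0,1]$ by $\Lambda(y)=2(y\vee0)^2$ for $y\leq1/2$ and by $\Lambda(y)+\Lambda(1-y)=1$. For $y\in[1/2,1]$ we have $2y^2-\Lambda(y)=(2y-1)^2$, so $\Lambda(y)\leq2(y^2\wedge1)$ on $\R$. Put
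$$G(t)=\Lambda\big(Q(S>t)\big),\qquad\widetilde S=u+\int_u^vG(t)\,dt.$$
Since $1-G(t)=\Lambda(Q(S\leq t))$, inequality \eqref{eq def} gives
$$\E[G(t)]\leq2\PP(S>t)+2\varepsilon,\qquad\E[1-G(t)]\leq2\PP(S\leq t)+2\varepsilon.$$
Let $a$ minimise $\ell$. Subtracting $\ell(a)\geq0$, we may assume $\ell(a)=0$. We have $\widetilde S-a=\int_a^vG-\int_u^a(1-G)$. If $\widetilde S\geq a$, then
$$\ell(\widetilde S)\leq\ell\Big(a+\int_a^vG\Big)\leq\int_a^v\ell'(t)G(t)\,dt,$$
because $0\leq G\leq1$ and $\ell'$ is nonnegative and nondecreasing on $(a,v)$. If $\widetilde S\leq a$, we get in the same way $\ell(\widetilde S)\leq\int_u^a|\ell'|(1-G)$. We add the two bounds and take expectations. The result follows from
$$\E[\ell(S)]=\int_a^v\ell'(t)\,\PP(S>t)\,dt+\int_u^a|\ell'(t)|\,\PP(S\leq t)\,dt.$$

\medskip\noindent 3) On $L_1$ and $L_2$ spaces the kernel $\exp(-\|a-b\|/t)$ is positive definite \cite{Schoenberg}. Hence there is a continuous map $\Phi$ into a separable Hilbert space such that
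$$\ell(a,b):=1-e^{-\|a-b\|/t}=\|\Phi(a)-\Phi(b)\|^2.$$
Fix a dense sequence in the space. Let $\widetilde S$ be its first term that minimises $\|\Phi(\cdot)-Q(\Phi(S))\|$ up to $\sqrt\varepsilon$. With $\varphi=\Phi(S)-\Phi(a)$ we have $\|\Phi(\widetilde S)-\Phi(a)\|\leq2\|Q(\varphi)\|+\sqrt\varepsilon$. As $\ell\leq1$, this gives $\ell(\widetilde S,a)\leq5(\|Q(\varphi)\|^2\wedge1)+5\varepsilon$. By \eqref{eq def},
$$\E[\ell(\widetilde S,a)]\leq5\,\E[\ell(S,a)]+10\varepsilon\leq5\eta+5\,\PP(\|S-a\|>\eta t)+10\varepsilon.$$
We conclude with Markov's inequality, since $5/(1-e^{-1})\leq8$.\qed

\subsection{Proof of Lemma \ref{lem kappa}}

Write $W=W_\nu=e^{\vartheta\Delta}\exp(-\Delta\nu)$. Then $\|W\|\leq e^{2\vartheta\Delta}$ and $P_\nu\star|W|\leq\exp(2\Delta\nu)$. The first upper bound follows from \eqref{eq CS} and \eqref{eq Leibniz}.

For the lower bound take $g(x)=\one_\D(x)\cos(\omega x_1)$ and let $\omega\to\infty$. By the Riemann--Lebesgue lemma, $g_W-e^{\vartheta\Delta}g=g_{W^\circ}$ tends to $0$ pointwise and boundedly, while $\nu(g^2)\to\nu(\D)/2$. Since $P_\nu\geq e^{-\vartheta\Delta}\Delta\nu$, we get $\kappa_\Delta(\nu)\geq e^{\vartheta\Delta}$.

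Let $\Delta\leq1$ and let $g$ be as in \eqref{eq kappa}. By \eqref{eq basic} and Young's inequality, $\|g_W-g\|_2\leq C\Delta\|g\|_2$. Also $g_W(0)^2\leq\|W^\circ\|\,[W]\,\|g\|_2^2\leq C\Delta^2\|g\|_2^2$. The density of $P^\circ_\nu$ is at most $\Delta\nu+C\Delta^2$. Hence $\E[g_W(Y)^2]\leq\Delta\nu(g^2)+C\Delta^2\|g\|_2^2$, which gives $\kappa_\Delta\leq1+C\Delta$.\qed

\subsection{Proof of Proposition \ref{prop LeCam}}

Let $d=1$ and $\D=[1,2]$. Let $\V$ consist of the densities $\one_{(0,2]}+v/2$, where $v$ vanishes outside $\D$, $|v|\leq1$ and $\int v=0$. Fix $T,H,\Delta$ and cut $\D$ into $J$ equal cells. Let $h_j$ equal $1$ on the left half of the $j$th cell, $-1$ on its right half and $0$ elsewhere. Take $v=\sum_j\epsilon_jh_j$ with independent uniform signs $\epsilon_j$. Below, $o(1)$ refers to $J\to\infty$.

Let $P$ be the law of an increment when $v=0$. Given the signs, an increment has law $P\star\exp(\Delta v/2)$. By continuity of translations in $L_1$, $\|P^\circ\star v\|=o(1)$ uniformly in the signs. Expanding the square gives $\E[(v\star v)(x)^2]\leq C/J$, so $\E\|v\star v\|=o(1)$. Up to $o(1)$ in the joint law of the signs and the data, we may thus replace the law of an increment by
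$$P+e^{-2\Delta}\Delta v/2=(1+bv)P.$$
On $\D$ the density of $P$ is at least $e^{-2\Delta}(\Delta+\Delta^2/2)$. So the function $b$ satisfies $0\leq b\leq1/(2+\Delta)\leq1/2-\Delta/6$.

With probability $1-o(1)$ no cell contains two increments. On this event, given the data, the signs are independent and their means are at most $1/2-\Delta/6$ in absolute value. Let $E_v$ be the set of configurations with at least $T/2$ points, all in distinct cells, over which the average of $v$ is at least $1/2-\Delta/12$. Hoeffding's inequality gives
$$\PP(\widetilde\Pi\in E_v)\leq e^{-cT\Delta^2}+o(1).$$
The points of $\Pi_T$ have density $1+v/2$, under which $v$ has mean $1/2$. Hence $\PP(\Pi_T\in E_v)\geq1-2e^{-cT\Delta^2}-o(1)$. Letting $J\to\infty$, we find that the supremum in the statement is at least $1-3e^{-cT\Delta^2}$.\qed

\subsection{Proofs of Corollaries \ref{cor minimax} and \ref{cor Besov}}

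For Corollary \ref{cor minimax}, truncate $S$ to $[-L,L]$, apply part 2) of Proposition \ref{prop risks} to each value $S(x)$ with $\ell=|\cdot-\theta(\nu)(x)|^p$, and integrate in $x$. For $p=2$ use part 1) instead. The explicit formulas for $\widetilde S(x)$ are jointly measurable. If $\nu$ is carried by $\D$, the path of $X$ can be simulated from $\Pi_{\kappa T}$ by attaching independent uniform times to its points. This gives the last assertion.

For Corollary \ref{cor Besov}, add to $X$ an independent simulated compound Poisson process with L\'evy density $\one_\D$. The sum has L\'evy density $\nu=\vartheta f+\one_\D$. These densities satisfy Assumption \ref{ass cpp}, and they form a totally bounded set if $\mathcal{F}$ does. By Theorem \ref{thm main} and Lemma \ref{lem kappa}, the data over $[0,T]$ give a transfer for $\Pi_{T'}$ with $T'=T/C$ and error $Ce^{-cT}$.

Let $N$ be the number of points of $\Pi_{T'}$ and let $n=\lfloor|\D|T'/2\rfloor$. Then $\PP(N<n)\leq e^{-cT}$. Given $N$, the points are independent with density $g=\nu/\nu(\D)$ on $\D$, and $\|g\|_{\mathcal{B}^s_{\pi\infty}(\D)}\leq C(L+1)$. Compute $\widehat g_n$ from $n$ points chosen at random. Let $S$ be $(N/T')\widehat g_n$ truncated to $[0,\ot\MM+1]$ and averaged over this choice, with $S=0$ if $N<n$. From
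$$\frac N{T'}\,\widehat g_n-\nu=\frac N{T'}(\widehat g_n-g)+\Big(\frac N{T'}-\nu(\D)\Big)g$$
we see that $S$ estimates $\nu$ on $\D$ within the bound of the corollary. So does the estimator $\widetilde S$ obtained pointwise from part 2) of Proposition \ref{prop risks}.

As in \cite{Duval}, let $\widehat p$ be the proportion of nonzero increments of $X$. Let $\widehat\vartheta$ be $-\Delta^{-1}\log(1-\widehat p)$ truncated to $[\underline\vartheta,\ot]$. It is a Lipschitz function of $\widehat p$ with constant $C/\Delta$, so Rosenthal's inequality gives $\E|\widehat\vartheta-\vartheta|^p\leq CT^{-p/2}$. The estimator $\widetilde f=(\widetilde S-1)/\widehat\vartheta$ has the required property.\qed

\end{document}
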